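\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\mathi}{\mathrm{i}}
\newcommand{\mathe}{\mathrm{e}}
\newcommand{\total}{\mathop{}\!\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\expect}[1]{\left\langle #1 \right\rangle}
\newcommand{\bigo}[1]{\mathcal{O}(#1)}
\newcommand{\lp}{\ell_\text{Pl}}
\newcommand{\Gret}{G_\text{ret}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\title{Non-commutative coordinates from quantum gravity:\\ higher orders and gauge invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The field-dependent coordinates of perturbative quantum gravity do not commute. So far, their commutator has been computed only in the linearised theory, and only in a fixed gauge. We go beyond each of these restrictions. For harmonic coordinates in the non-linear de Donder gauges, we determine the tree-level commutator exactly in the gravitational field, on any globally hyperbolic solution covered by such coordinates. We also obtain the dependence on the gauge parameter to all loop orders, and compute the vacuum commutator to fourth order in the Planck length. In Landau gauge it vanishes to all orders. We then show that a gauge-invariant non-commutativity nevertheless exists: the coordinates that one family of freely falling clocks assigns to events marked by a second, moving family do not commute. At leading order and for timelike separations, their commutator is a constant that we give in closed form, and it implies a sharp uncertainty relation on the physical Hilbert space.
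\end{abstract}

\section{Introduction}

That the coordinates of spacetime should become non-commuting operators at short distances is an old idea, realised for example in Snyder's spacetime~\cite{snyder}, in spectral geometry~\cite{connes} and in the Doplicher--Fredenhagen--Roberts (DFR) spacetime~\cite{dfr}. In these approaches the commutation relations are an input. One would prefer to compute them, and the natural place to try is perturbative quantum gravity (pQG), the effective field theory of metric fluctuations around a classical background~\cite{burgess}.

Operator-valued coordinates do appear in pQG. To define local observables, one evaluates fields in a system of dynamical coordinates $X^\mu$, which can be built from the metric itself~\cite{brunetti,froeb,froeblima}. Fr\"ob, Much and Papadopoulos~\cite{fmp1,fmp2} found that harmonic coordinates around Minkowski space satisfy
\begin{equation}
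\label{eq:fmp}
\left[ X^\mu(x), X^\nu(x') \right] = - 2 \mathi \lp^2 \, \eta^{\mu\nu} \sgn(t-t') \, \Theta[-(x-x')^2] + \bigo{\lp^3} \,,
\end{equation}
where $\lp$ is the Planck length. The computation was later extended to de Sitter spacetime~\cite{flmp}, and an algebra of quantum spacetime has been built on~\eqref{eq:fmp}~\cite{fmp3}. All these works stay in the linearised theory, and they leave two problems open. The first is to find the higher-order corrections and the result on other backgrounds, in particular cosmological ones~\cite{fmp2,fmp3}. The second is that the $X^\mu$ are not gauge-invariant, so that an observable exhibiting the effect has yet to be constructed~\cite{fmp2,flmp}.

For other geometric quantities, non-vanishing commutators are known. Jaekel and Reynaud~\cite{jaekelreynaud} found a step of Planckian size in the commutator of a geodesic distance at two times. The commutator of the proper distance between two geodesics at relative rest was recently computed in~\cite{karydas}, and time delays were quantised in~\cite{bongakhavkine}. Rovelli and Speziale~\cite{rovellispeziale} argued that areas measured in different Lorentz frames do not commute, and the analogous Poisson bracket of lengths, which depends on a smearing scale, was obtained in~\cite{assanioussi}. These works do not give commutation relations for the coordinates of events.

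We address both problems. After fixing the gauge at the non-linear level in section~\ref{sec:setup}, we derive in section~\ref{sec:higher} the commutator~\eqref{eq:tree}, which is exact in the gravitational field, the all-loop identity~\eqref{eq:allloop}, and the first loop correction~\eqref{eq:oneloop} to~\eqref{eq:fmp}. These results show that~\eqref{eq:fmp} can be removed by a choice of gauge, together with all its corrections. In section~\ref{sec:invariant} we derive its gauge-invariant replacement~\eqref{eq:invariant}, in which $\eta^{\mu\nu}$ gives way to a positive definite matrix.

\section{Dynamical coordinates and gauge fixing in perturbative quantum gravity}
\label{sec:setup}

We use the mostly plus signature and write $g_{\mu\nu} = \eta_{\mu\nu} + \kappa h_{\mu\nu}$ with $\kappa^2 = 16 \pi G_\text{N}$, which equals $16 \pi \lp^2$ in four dimensions. Dynamical coordinates are scalar functionals $X^\mu = x^\mu + \kappa X_1^\mu + \bigo{\kappa^2}$ of the metric, whose index is only a label. Under a gauge transformation we have at lowest order
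\begin{equation}
\label{eq:gauge}
\delta_\xi h_{\mu\nu} = \partial_\mu \xi_\nu + \partial_\nu \xi_\mu \,, \qquad \delta_\xi X_1^\mu = \xi^\mu \,.
\end{equation}
The components of any field in the coordinates $X^\mu$ are gauge-invariant. For the metric they read
\begin{equation}
\label{eq:invmetric}
\mathcal{G}_{\mu\nu} = \eta_{\mu\nu} + \kappa \left( h_{\mu\nu} - \partial_\mu X_{1\nu} - \partial_\nu X_{1\mu} \right) + \bigo{\kappa^2} \,.
\end{equation}
Harmonic coordinates are defined by $\nabla^2 X^\mu = 0$, where $\nabla^2$ always denotes the \emph{scalar} d'Alembertian of the full metric. Since
\begin{equation}
\label{eq:hmu}
\nabla^2 x^\mu = - \kappa H^\mu + \bigo{\kappa^2} \,, \qquad H^\mu \equiv \partial_\nu h^{\mu\nu} - \tfrac{1}{2} \partial^\mu h \,,
\end{equation}
this gives $\partial^2 X_1^\mu = H^\mu$. In the quantum theory, this equation is solved with the path-ordered Green's function of the in-in formalism~\cite{fmp1,fmp2}, and we do the same at every order.

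The result~\eqref{eq:fmp} was obtained by adding $- \frac{1}{2} \int H^\mu H_\mu \total^4 x$ to the quadratic action. To go further we have to choose a non-linear completion of this term. We take the de Donder gauge in the form in which all auxiliary fields are scalars, which goes back to Nakanishi and to Kugo and Ojima~\cite{nakanishi}. In $d$ dimensions the total action is
\begin{equation}
\label{eq:action}
\begin{split}
S = S_\text{inv}[g,\Phi] &+ \int \left( b_\mu \nabla^2 x^\mu + \frac{\alpha \kappa^2}{2} \eta^{\mu\nu} b_\mu b_\nu + \bar{c}_\mu \nabla^2 c^\mu \right) \sqrt{-g} \total^d x \\
&+ \int \left( \lambda_\mu \nabla^2 X^\mu + \bar{\zeta}_\mu \nabla^2 \zeta^\mu \right) \sqrt{-g} \total^d x \,.
\end{split}
\end{equation}
Here $S_\text{inv}$ is the Einstein--Hilbert action $\kappa^{-2} \int R \sqrt{-g} \total^d x$, possibly with a cosmological constant and covariantly coupled matter fields $\Phi$.

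The first integral fixes the gauge. It is the variation of $\int \bar{c}_\mu ( \nabla^2 x^\mu + \frac{1}{2} \alpha \kappa^2 \eta^{\mu\nu} b_\nu ) \sqrt{-g} \total^d x$ under $\delta x^\mu = - c^\mu$, $\delta \bar{c}_\mu = b_\mu$, which is the BRST transformation up to a diffeomorphism. Eliminating $b_\mu$ and using~\eqref{eq:hmu} gives $- (2\alpha)^{-1} \int H^\mu H_\mu \total^d x$ at quadratic order. Hence $\alpha = 1$ is the gauge of~\cite{fmp1,fmp2}, and $\alpha = 0$ is Landau gauge.

The second integral only implements the definition of the coordinates. Integrating over $\lambda_\mu$ imposes $\nabla^2 X^\mu = 0$. The integral over $X^\mu$ then sets it equal to the perturbative solution built with the path-ordered Green's function, and the anticommuting fields $\zeta$, $\bar{\zeta}$ cancel the resulting determinant. The dynamics of $g$ and $\Phi$ is therefore unchanged.

\section{Non-commutative coordinates beyond leading order}
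\label{sec:higher}

We first keep the full dependence on the gravitational field, but work at tree level. The commutator is then $\mathi$ times the Peierls bracket~\cite{peierls}
\begin{equation}
\label{eq:peierls}
\{ A, B \} = \delta_A B - \delta_B A \,,
\end{equation}
where $\delta_B A$ is the retarded first-order change of $A$ when $B$ is added to the action. Let $(g,\Phi)$ be any globally hyperbolic solution of the field equations of $S_\text{inv}$ that is covered by harmonic coordinates $x^\mu$. It need not be close to flat space. Together with $X^\mu = x^\mu$, $b = \lambda = 0$ and vanishing ghosts, it solves the equations of~\eqref{eq:action}, and we evaluate the bracket on this solution. We use that on a globally hyperbolic spacetime $\nabla^2$ is a bijection on smooth functions of past-compact support, whose inverse is the retarded Green's operator $\Gret$~\cite{baer}.

Let us add $\int J_\mu X^\mu \sqrt{-g} \total^d x$ to the action, where $\sqrt{-g} \, J_\mu$ is a fixed density of compact support. The linearised equations obtained by varying $X$, $\lambda$ and $b$ are
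\begin{equation}
\label{eq:lin}
\nabla^2 \delta \lambda_\mu = - J_\mu \,, \qquad \nabla^2 \delta X^\mu + (\delta \nabla^2) x^\mu = 0 \,, \qquad (\delta \nabla^2) x^\mu + \alpha \kappa^2 \eta^{\mu\nu} \delta b_\nu = 0 \,,
\end{equation}
where $\delta \nabla^2$ is the change of the d'Alembertian due to $\delta g$. The matter equations receive no source. With $E_{\rho\sigma} \equiv (-g)^{-1/2} \delta S_\text{inv} / \delta g^{\rho\sigma}$ and $\beta_\mu \equiv \delta b_\mu + \delta \lambda_\mu$, the linearised Einstein equation is
\begin{equation}
\label{eq:lineinstein}
\delta E_{\rho\sigma} = \nabla_{(\rho} \beta_{|\mu|} \nabla_{\sigma)} x^\mu - \tfrac{1}{2} g_{\rho\sigma} \nabla^\tau \beta_\mu \nabla_\tau x^\mu \,.
\end{equation}
The left-hand side is divergence-free, by the diffeomorphism invariance of $S_\text{inv}$ and the matter equations. Because $\nabla^2 x^\mu = 0$, the divergence of the right-hand side is $\frac{1}{2} (\nabla^2 \beta_\mu) \nabla_\sigma x^\mu$. The gradients of the $x^\mu$ are linearly independent, so $\nabla^2 \beta_\mu = 0$, and a retarded solution must have $\beta_\mu = 0$. The equations~\eqref{eq:lin} now give
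\begin{equation}
\label{eq:response}
\delta b_\mu = - \delta \lambda_\mu = \Gret J_\mu \,, \qquad \delta X^\mu = \alpha \kappa^2 \eta^{\mu\nu} \, \Gret \Gret J_\nu \,.
\end{equation}

This proves that the response of $X^\mu$ is unique. To see that a retarded solution exists, take $\delta g = \mathcal{L}_\xi g$ and $\delta \Phi = \mathcal{L}_\xi \Phi$, where $\xi$ is the vector field with components $\delta X^\mu$. The Lie derivative of a solution solves the linearised matter equations, and solves~\eqref{eq:lineinstein} with $\beta_\mu = 0$. Moreover, the Lie derivative of $\nabla^2 x^\mu = 0$ reads $(\delta \nabla^2) x^\mu = - \nabla^2 \delta X^\mu$, so that~\eqref{eq:lin} holds as well. Inserting~\eqref{eq:response} into~\eqref{eq:peierls}, we obtain our first result:
\begin{equation}
\label{eq:tree}
\left[ X^\mu(x), X^\nu(x') \right]_\text{tree} = - \mathi \alpha \kappa^2 \eta^{\mu\nu} \left[ F(x,x') - F(x',x) \right] \,,
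\end{equation}
where
\begin{equation}
\label{eq:fdef}
F(x,x') \equiv \int \Gret(x,x'') \, \Gret(x'',x') \sqrt{-g} \total^d x''
\end{equation}
is the retarded Green's function of $(\nabla^2)^2$. This formula holds to all orders in $\kappa h_{\mu\nu}$. It shows in particular that the commutator vanishes outside the light cones of the full metric.

Let us evaluate $F$ in three four-dimensional cases, with $r \equiv \abs{\vec{x} - \vec{x}'}$. In flat space, $\Gret = - \delta(t-t'-r)/(4 \pi r)$. The integral~\eqref{eq:fdef} runs over the sphere in which the two light cones meet, with a measure that is uniform in the rest frame of $x-x'$. Its total mass is $(4\pi)^{-1} \int \delta(\tau - 2\rho) \total \rho = 1/(8\pi)$, where $\tau$ is the proper time between the points. Thus $F = \Theta(t-t'-r)/(8\pi)$, and for $\alpha = 1$ we recover~\eqref{eq:fmp}.

Every spatially flat cosmological metric $a^2(t) ( - \total t^2 + \total \vec{x}^2 )$ is covered by the harmonic coordinates $( \int a^{-2} \total t, \vec{x} )$. For a radiation-dominated universe we have $a \propto t$ and $R = 0$, so that $\Gret$ is the flat Green's function divided by $a(t) a(t')$. We thus need the average of $a^2$ over the same sphere, on which $t'' = (t + t' + r \cos\vartheta)/2$. This gives
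\begin{equation}
\label{eq:radiation}
F(x,x') = \frac{\Theta(t-t'-r)}{8\pi} \, \frac{3 (t+t')^2 + r^2}{12 \, t t'} \,.
\end{equation}

In de Sitter spacetime with Hubble constant $H$, let $y$ be the invariant that equals $\cosh(H \tau)$ for timelike separations. The Fourier transform of the scalar commutator function given in~\cite[Eq.~(39)]{flmp} yields $\Gret = - H^2 [ \delta(y-1) + \Theta(y-1) ]/(4\pi)$ for $t > t'$. On functions of $y$ we have $\nabla^2 = H^2 [ (1-y^2) \partial_y^2 - 4 y \partial_y ]$, and therefore
\begin{equation}
\nabla^2 \left[ f(y) \Theta(y-1) \right] = H^2 \left[ (1-y^2) f'' - 4 y f' \right] \Theta(y-1) - 2 H^2 f(1) \, \delta(y-1) \,.
\end{equation}
Restricting to the future cone produces no term at $x = x'$, since two derivatives of a bounded function are less singular than $\delta^4(x-x')$. Hence $F = f(y) \Theta(t-t'-r)/(8\pi)$ solves $\nabla^2 F = \Gret$ if $f(1) = 1$ and $(1-y^2) f'' - 4 y f' = -2$. The regular solution has $f' = \frac{2}{3} (y+2)/(y+1)^2$, so that
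\begin{equation}
\label{eq:desitter}
F(x,x') = \frac{\Theta(t-t'-r)}{8\pi} \left[ 1 + \frac{4}{3} \ln \cosh \frac{H \tau}{2} + \frac{1}{3} \tanh^2 \frac{H \tau}{2} \right] \,.
\end{equation}
This function is de Sitter invariant. The commutator found in~\cite{flmp}, for other coordinates and in another gauge, is not, and~\eqref{eq:desitter} realises the possibility of an invariant result that was raised there.

We now include loops, working around the Minkowski vacuum in dimensionally regularised perturbation theory. The idea is to use the $X^\mu$ as coordinates in the action~\eqref{eq:action}, and to regard the background coordinates as the fields:
\begin{equation}
\label{eq:phidef}
x^\mu = X^\mu + \phi^\mu(X) \,.
\end{equation}
At each order this is a local field redefinition, whose Jacobian is one in dimensional regularisation. Every term in~\eqref{eq:action} is the integral of a scalar, so the action keeps its form with $g$ replaced by the invariant metric $\mathcal{G}$. After the shift $\lambda \to \lambda - b$, it reads
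\begin{equation}
S = S_0 + \int \left( b_\mu K \phi^\mu + \frac{\alpha \kappa^2}{2} \sqrt{-\mathcal{G}} \, \eta^{\mu\nu} b_\mu b_\nu + \bar{c}_\mu K c^\mu \right) \total^d X \,, \qquad K \equiv \partial_\mu \sqrt{-\mathcal{G}} \, \mathcal{G}^{\mu\nu} \partial_\nu \,.
\end{equation}
Here $S_0$ consists of $S_\text{inv}$ and the terms with $\lambda$ and $\zeta$, and is precisely the Landau-gauge action for $\mathcal{G}$.

The remaining fields can be integrated out exactly. In the presence of a source $j_\mu$, the integral over $\phi$ imposes $K b_\mu = - j_\mu$, and the determinant from the integral over $b$ is cancelled by the one from $c$ and $\bar{c}$. For any functional $\mathcal{A}$ of the invariant fields, it follows that
\begin{equation}
\label{eq:allloop}
\expect{ \mathcal{P} \, \mathcal{A} \exp\left[ \mathi \int j_\mu \phi^\mu \total^d X \right] }_\alpha = \expect{ \mathcal{P} \, \mathcal{A} \exp\left[ \frac{\mathi \alpha \kappa^2}{2} \eta^{\mu\nu} \int j_\mu K^{-1} \sqrt{-\mathcal{G}} \, K^{-1} j_\nu \total^d X \right] }_0 \,,
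\end{equation}
where $\mathcal{P}$ denotes path ordering, $K^{-1}$ is the path-ordered Green's function and the subscripts give the gauge parameter. In words, for a given invariant metric $\phi$ is a Gaussian field with covariance proportional to $\alpha$. In particular, for $\alpha = 0$ we have $X^\mu = x^\mu$, and the coordinates commute to all orders. The identity~\eqref{eq:allloop} is a gravitational analogue of the Landau--Khalatnikov--Fradkin transformation~\cite{lkf}. Invariant composite fields were used for the same purpose in Yang--Mills theory in~\cite{demeerleer}, and exact gauges were used to remove coordinate corrections in~\cite{froeblima}.

The identity~\eqref{eq:allloop} makes the one-loop computation short, and we carry it out for pure gravity. Write $\sqrt{-\mathcal{G}} \, \mathcal{G}^{\mu\nu} = \eta^{\mu\nu} + \kappa \psi^{\mu\nu}$. The harmonic condition is then exactly $\partial_\mu \psi^{\mu\nu} = 0$, and
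\begin{equation}
\label{eq:vertices}
K = \partial^2 + \kappa \psi^{\mu\nu} \partial_\mu \partial_\nu \,, \qquad \sqrt{-\mathcal{G}} = 1 + \frac{\kappa \psi}{d-2} + \bigo{\kappa^2} \,, \qquad \psi \equiv \eta_{\mu\nu} \psi^{\mu\nu} \,.
\end{equation}
With the projector $\Pi^{\mu\nu} \equiv \eta^{\mu\nu} - k^\mu k^\nu / k^2$, we have at lowest order $\psi^{\mu\nu} = ( \Pi^{\mu\nu} \Pi^{\rho\sigma} - \Pi^{\mu\rho} \Pi^{\nu\sigma} ) h_{\rho\sigma}$, since both sides are gauge-invariant and agree when $H^\mu = 0$. The de Donder propagator is $- \mathi / k^2$ times $2 \eta_{\mu(\rho} \eta_{\sigma)\nu} - \frac{2}{d-2} \eta_{\mu\nu} \eta_{\rho\sigma}$, and projecting it gives
\begin{equation}
\label{eq:psiprop}
\expect{ \mathcal{T} \psi^{\mu\nu} \psi^{\rho\sigma} }(k) = \frac{- \mathi}{k^2 - \mathi 0} \left( \Pi^{\mu\rho} \Pi^{\nu\sigma} + \Pi^{\mu\sigma} \Pi^{\nu\rho} - 2 \Pi^{\mu\nu} \Pi^{\rho\sigma} \right) \,.
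\end{equation}

We need the expectation value $D(p)$ of $K^{-1} \sqrt{-\mathcal{G}} \, K^{-1}$ at momentum $p$, to order $\kappa^2$. Tadpoles are scaleless and vanish. By transversality, each vertex coming from $K$ equals $- \kappa \psi^{\mu\nu} p_\mu p_\nu$ with the \emph{external} momentum $p$. The contraction of~\eqref{eq:psiprop} with four factors of $p$ is zero, so all diagrams with two such vertices vanish. There remain two equal diagrams with one vertex from $K$ and one from $\sqrt{-\mathcal{G}}$. The tensor in~\eqref{eq:psiprop} contracted with $p_\mu p_\nu \eta_{\rho\sigma}/(d-2)$ is $- 2 \Pi^{\mu\nu} p_\mu p_\nu$, and after Wick rotation we obtain
\begin{equation}
\label{eq:dp}
D(p) = \frac{1}{p^4} + \frac{4 \kappa^2}{p^4} \int \frac{p^2 - (p \cdot k)^2/k^2}{k^2 (p+k)^2} \frac{\total^d k}{(2\pi)^d} = \frac{1}{p^4} - \frac{3 \lp^2}{\pi} \frac{\ln (p^2/\mu^2) + \text{const}}{p^2} \,.
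\end{equation}
For the last step, note that the integral is infrared finite and logarithmically divergent in four dimensions. Its numerator averages to $\frac{3}{4} p^2$ at large $k$, so that it equals $\frac{3}{4} p^2 (4\pi)^{-2} [ \ln(\mu^2/p^2) + \text{const} ]$. The divergent constant is removed by a counterterm proportional to $\eta^{\mu\nu} b_\mu \nabla^2 b_\nu$, which is BRST exact.\footnote{As a check, apply~\eqref{eq:vertices} and~\eqref{eq:psiprop} to a scalar of mass $m$, whose kinetic operator is $K - m^2 \sqrt{-\mathcal{G}}$. The numerator of the self-energy is $- 4 m^2 \Pi^{\mu\nu} p_\mu p_\nu - 3 m^4$, and its divergence is proportional to $m^2 (p^2 + m^2)$. This vanishes on shell, in agreement with the absence of a mass renormalisation found in~\cite{rodigastschuster}.}

By~\eqref{eq:allloop}, the time-ordered two-point function of $\phi$ at separation $z$ is $\alpha \kappa^2 \eta^{\mu\nu}$ times the Euclidean Fourier transform of $D$, continued to $z^2 + \mathi 0$. The transform of $(p^2)^{-s}$ is $\Gamma(2-s) (z^2)^{s-2} / [ 4^s \pi^2 \Gamma(s) ]$. Expanding around $s = 2$ and $s = 1$, we find
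\begin{equation}
\label{eq:phiphi}
\expect{ \mathcal{T} \phi^\mu \phi^\nu } \simeq \eta^{\mu\nu} W(z) \left( 1 - \frac{12 \lp^2}{\pi z^2} \right) \,, \qquad W(z) \equiv - \frac{\alpha \lp^2}{\pi} \ln\left( \mu^2 z^2 + \mathi 0 \right) \,.
\end{equation}
Here $\simeq$ means equality to order $\lp^4$, up to rational functions of $z$ with poles only at $z^2 = 0$. Such terms, which include the infrared-divergent constant in $W$, do not contribute to the commutator away from the light cone.

It remains to pass from $x(X)$ to $X(x)$. Inverting~\eqref{eq:phidef} gives
\begin{equation}
X^\mu(x) = x^\mu - \phi^\mu + \phi^\rho \partial_\rho \phi^\mu - \phi^\sigma \partial_\sigma \phi^\rho \partial_\rho \phi^\mu - \tfrac{1}{2} \phi^\rho \phi^\sigma \partial_\rho \partial_\sigma \phi^\mu + \bigo{\phi^4} \,,
\end{equation}
with all fields evaluated at $x$. Odd correlation functions of $\phi$ vanish by~\eqref{eq:allloop}, and at order $\lp^4$ the four-point function follows from Wick's theorem with covariance $\eta^{\mu\nu} W$. The product of two quadratic terms contributes $- \eta^{\mu\nu} W \partial^2 W - \partial^\mu W \partial^\nu W$. The products of a linear and a cubic term contribute $\eta^{\mu\nu} W(0) \partial^2 W$, so that only the infrared-finite difference $W(z) - W(0)$ appears. Since $\partial^2 W = - 4 \alpha \lp^2/(\pi z^2)$, its ultraviolet divergence is removed by the same counterterm as before, while $\partial^\mu W \partial^\nu W$ is rational. With $z = x - x'$ we thus have
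\begin{equation}
\expect{ \mathcal{T} X^\mu(x) X^\nu(x') } - x^\mu x'^\nu \simeq \eta^{\mu\nu} W(z) \left[ 1 + \frac{4 (\alpha - 3) \lp^2}{\pi z^2} \right] \,.
\end{equation}
The expectation value of the commutator is $2 \mathi \sgn(t-t')$ times the imaginary part of this expression, and $\operatorname{Im} W = - \alpha \lp^2 \Theta(-z^2)$. For $\tau^2 \equiv - (x-x')^2 \neq 0$, we obtain our second result:
\begin{equation}
\label{eq:oneloop}
\expect{ \left[ X^\mu(x), X^\nu(x') \right] } = - 2 \mathi \alpha \lp^2 \, \eta^{\mu\nu} \sgn(t-t') \, \Theta(\tau^2) \left[ 1 + \frac{4 (3-\alpha)}{\pi} \frac{\lp^2}{\tau^2} \right] + \bigo{\lp^6} \,.
\end{equation}
The correction depends neither on $\mu$ nor on the finite parts of counterterms. For $\alpha = 1$, it multiplies~\eqref{eq:fmp} by $1 + 8 \lp^2/(\pi \tau^2)$.

\section{Gauge-invariant non-commutative coordinates}
\label{sec:invariant}

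The dependence on $\alpha$ has a simple origin: the argument of $X^\mu(x)$ is a point of the background, which does not specify a physical event. To specify one we need a second system of dynamical coordinates, and the transition function between two such systems is a relational observable~\cite{goeller}. We compute its commutator around four-dimensional Minkowski space.

Let $u$ be a future-directed unit vector. The associated synchronous coordinates $X_u^\mu$~\cite{synchronous} are defined by the condition $\mathcal{G}_{\mu\nu} u^\nu = \eta_{\mu\nu} u^\nu$. The coordinate lines in direction $u$ are then geodesics parametrised by proper time. They describe a family of freely falling test clocks, which we take to be synchronised and at relative rest in the far past. Inserting~\eqref{eq:invmetric} into the condition and solving first for $u \cdot X_{u,1}$, we obtain
\begin{equation}
\label{eq:sync}
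X^\mu_{u,1} = I_u \left( h^{\mu\nu} u_\nu \right) - \tfrac{1}{2} \partial^\mu I_u^2 \left( h_{\rho\sigma} u^\rho u^\sigma \right) \,, \qquad (I_u f)(x) \equiv \int_0^\infty f(x - s u) \total s \,.
\end{equation}
This depends only on the past of $x$. Since $I_u$ inverts $u \cdot \partial$, it transforms according to~\eqref{eq:gauge} whenever $\xi$ vanishes in the far past. Given a second family with velocity $v \neq u$, we define
\begin{equation}
\label{eq:zdef}
Z^\mu(x) \equiv X_v^\mu\left( X_u^{-1}(x) \right) = x^\mu + \kappa Z_1^\mu(x) + \bigo{\kappa^2} \,, \qquad Z_1^\mu = X^\mu_{v,1} - X^\mu_{u,1} \,.
\end{equation}
These are the coordinates that the second family assigns to the event at which the first one reads $x$. We refer both to the same Cartesian basis, so that the classical boost does not appear. Since $X_u$ and $X_v$ are both scalars, $Z^\mu$ is gauge-invariant.

We may therefore evaluate $Z_1^\mu$ on the Fock space of physical gravitons, using the transverse traceless field in the rest frame of $u$. Let $v = (\cosh\chi, 0, 0, \sinh\chi)$ with relative rapidity $\chi > 0$. We write $p = \abs{\vec{p}} \, n$ with $n = (1,\vec{n})$, let $\vartheta$ be the polar angle of $\vec{n}$, and let $e_1$ and $e_2$ be the polar and azimuthal unit vectors. Then
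\begin{equation}
h_{\mu\nu}(x) = \sum_{s = +,\times} \int \left[ \epsilon^s_{\mu\nu} \, a_s(\vec{p}) \, \mathe^{\mathi p \cdot x} + \text{h.c.} \right] \frac{\total^3 \vec{p}}{\sqrt{(2\pi)^3 \, 2 \abs{\vec{p}}}}
\end{equation}
with $\epsilon^+ = e_1 e_1 - e_2 e_2$, $\epsilon^\times = e_1 e_2 + e_2 e_1$ and $[ a_s(\vec{p}), a^\dagger_{s'}(\vec{p}') ] = \delta_{ss'} \delta^3(\vec{p} - \vec{p}')$. This normalisation follows from the quadratic action $- \frac{1}{4} \int \partial_\rho h_{ij} \partial^\rho h_{ij} \total^4 x$.

Wave packets with smooth amplitudes of compact support away from $\vec{p} = 0$ decay faster than any power along timelike rays. On this dense set the integrals~\eqref{eq:sync} converge, and $I_v$ acts as $1/(\mathi \, v \cdot p)$. Moreover, $X_{u,1} = 0$ because $h_{\mu\nu} u^\nu = 0$. It follows that
\begin{equation}
\label{eq:zmodes}
Z_1^\mu(x) = \sum_s \int \left[ \frac{N_s^\mu(\vec{n})}{\mathi \abs{\vec{p}}} \, a_s(\vec{p}) \, \mathe^{\mathi p \cdot x} + \text{h.c.} \right] \frac{\total^3 \vec{p}}{\sqrt{(2\pi)^3 \, 2 \abs{\vec{p}}}}
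\end{equation}
with
\begin{equation}
\label{eq:amplitudes}
N_+ = q \, e_1 - \frac{q^2}{2} \, n \,, \qquad N_\times = q \, e_2 \,, \qquad q \equiv \frac{v \cdot e_1}{v \cdot n} = \frac{\sinh\chi \sin\vartheta}{\cosh\chi - \sinh\chi \cos\vartheta} \,.
\end{equation}
If a real test function $f$ has vanishing integral, its Fourier transform is $\bigo{\abs{\vec{p}}}$ at the origin. The one-particle wave function of $Z_1^\mu(f)$ is then square integrable, and $Z_1^\mu(f)$ is a self-adjoint field operator. The observables are thus smeared coordinate \emph{differences}. The same infrared restriction occurs for harmonic coordinates~\cite{fmp3}.

The commutator of two fields~\eqref{eq:zmodes} is a multiple of the identity. With $z = x - x'$ and $\omega = \abs{\vec{p}}$, it is
\begin{equation}
\left[ Z_1^\mu(x), Z_1^\nu(x') \right] = \frac{\mathi}{8 \pi^3} \int \sum_s N_s^\mu N_s^\nu \int_0^\infty \frac{\sin(\omega \, n \cdot z)}{\omega} \total \omega \total \Omega \,.
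\end{equation}
The inner integral is uniformly bounded when cut off at either end, and converges to $\frac{\pi}{2} \sgn(n \cdot z)$. For all separations we therefore have
\begin{equation}
\label{eq:sphere}
\kappa^2 \left[ Z_1^\mu(x), Z_1^\nu(x') \right] = - 2 \mathi \lp^2 \int \sum_s N_s^\mu N_s^\nu \, \sgn\left( z^0 - \vec{n} \cdot \vec{z} \right) \frac{\total \Omega}{2\pi} \,.
\end{equation}
Test functions of vanishing integral determine this kernel up to an affine function of $z$, so it is the only bounded and odd representative. If $z$ is timelike, the sign does not depend on $\vec{n}$, and all that remains is the constant matrix
\begin{equation}
\label{eq:mdef}
M^{\mu\nu} \equiv \int \sum_s N_s^\mu N_s^\nu \frac{\total \Omega}{2\pi} \,.
\end{equation}

To compute it, we substitute $\mathe^\sigma = \cosh\chi - \sinh\chi \cos\vartheta$ with $- \chi \leq \sigma \leq \chi$, and set $w \equiv \cosh\chi - \cosh\sigma$. After averaging over the azimuth, the measure is $\mathe^\sigma \total \sigma / \sinh\chi$. From~\eqref{eq:amplitudes} we obtain
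\begin{equation}
q^2 = 2 w \, \mathe^{-\sigma} \,, \qquad u \cdot N_+ = w \, \mathe^{-\sigma} \,, \qquad v \cdot N_+ = - w \,, \qquad u \cdot N_\times = v \cdot N_\times = 0 \,.
\end{equation}
The component of $N_+$ orthogonal to $u$ and $v$ is $q \cos\vartheta - \frac{1}{2} q^2 \sin\vartheta = - q \sinh\sigma / \sinh\chi$. By axial symmetry, $M$ does not mix the plane of $u$ and $v$ with the orthogonal one, and on the latter it is a multiple $M_\perp$ of the identity. Writing $M_{uv} \equiv M^{\mu\nu} u_\mu v_\nu$ and so on, the remaining integrals are elementary:
\begin{subequations}
\label{eq:mresult}
\begin{align}
M_{uu} = M_{vv} &= \int_{-\chi}^\chi \frac{w^2 \cosh\sigma}{\sinh\chi} \total \sigma = \frac{2}{3} \sinh^2\chi - 2 \left( \chi \coth\chi - 1 \right) \,, \\
M_{uv} &= - \int_{-\chi}^\chi \frac{w^2}{\sinh\chi} \total \sigma = 3 \cosh\chi - \frac{\chi \left( 2 \cosh^2\chi + 1 \right)}{\sinh\chi} \,, \\
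M_\perp &= \int_{-\chi}^\chi \frac{w}{\sinh\chi} \left( 1 + \frac{\sinh^2\sigma}{\sinh^2\chi} \right) \total \sigma = \frac{1}{3} + \left( 2 - \frac{1}{\sinh^2\chi} \right) \left( \chi \coth\chi - 1 \right) \,.
\end{align}
\end{subequations}
The integrals show that $M_{uu} > \abs{M_{uv}}$ and $M_\perp > 0$, so $M$ is positive definite. As a check, its trace $2 M_\perp + 2 ( M_{uu} - M_{uv} \cosh\chi )/\sinh^2\chi$ equals $8 (\chi \coth\chi - 1)$, which also follows directly from $N_+^2 + N_\times^2 = 2 q^2$. We have arrived at our third result, the gauge-invariant commutator
\begin{equation}
\label{eq:invariant}
\left[ Z^\mu(x), Z^\nu(x') \right] = - 2 \mathi \lp^2 \, M^{\mu\nu} \sgn(t-t') + \bigo{\lp^3} \qquad \text{for } (x-x')^2 < 0 \,,
\end{equation}
with $M$ given by~\eqref{eq:mresult}. For spacelike separations it is given by~\eqref{eq:sphere}.

Like~\eqref{eq:fmp}, this commutator is constant inside each half of the light cone. Unlike~\eqref{eq:fmp}, it depends on preferred vectors and does not vanish outside the cone. None of these features is due to our choice of clocks. Consider any two systems of dynamical coordinates whose first-order terms are translation covariant and contain no length scale, so that they act on $h_{\mu\nu}$ by Fourier multipliers homogeneous of degree $-1$. Assume that on the light cone these multipliers are square integrable over directions, so that they define operators on the physical Fock space.\footnote{Harmonic coordinates violate this assumption, since their multiplier has a pole at $p^2 = 0$.} Then $Z_1$ has the form~\eqref{eq:zmodes} with square-integrable, possibly complex $N_s^\mu$. For any real covector $A$, the commutator of $A \cdot Z_1$ with itself is given by~\eqref{eq:sphere} with the weight $\sum_s \abs{A \cdot N_s}^2 \geq 0$. Hence it is always constant for future-directed timelike $z$, and the constant $M_{AA}$ vanishes only if $A \cdot Z_1 = 0$.

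Suppose now that this commutator vanishes for spacelike separated test functions. Its kernel is then affine, bounded and odd on the connected set of spacelike $z$, and thus zero there. Take $\abs{\vec{z}} = 1$ and let $z^0$ increase to $1$. The sign in~\eqref{eq:sphere} tends to $1$ for almost all $\vec{n}$, and dominated convergence gives $M_{AA} = 0$. Suppose instead that the commutator is Lorentz invariant. Then the quadratic form $M_{AA}$ is an invariant tensor, hence a multiple of $\eta^{\mu\nu}$, and being non-negative it vanishes. In this class of coordinates, therefore, either microcausality or Lorentz invariance alone forces $Z_1 = 0$.

For the specific commutator~\eqref{eq:fmp}, no assumption on the form of the coordinates is needed. Suppose that it held for Hermitean fields $X_1^\mu$ on a Hilbert space, with time translations generated by a Hamiltonian $\hat{H} \geq 0$ that annihilates a vacuum vector $\lvert 0 \rangle$. For $Q = X_1^\mu(f)$ with $f$ real, we have $\mathi \langle [ \dot{Q}, Q ] \rangle = 2 \langle Q \hat{H} Q \rangle \geq 0$. By~\eqref{eq:fmp}, the left-hand side takes opposite values for $\mu = 0$ and $\mu = 1$, so both vanish and $\hat{H} Q \lvert 0 \rangle = 0$. Every commutator with $\dot{Q}$ then has zero vacuum expectation value, which contradicts~\eqref{eq:fmp} even for test functions of vanishing integral.

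\section{Discussion and outlook}

The results of section~\ref{sec:higher} show which properties of~\eqref{eq:fmp} persist at higher orders. In the gauges~\eqref{eq:action}, the tensor structure $\eta^{\mu\nu}$ and the causal support survive both in strong fields~\eqref{eq:tree} and at one loop~\eqref{eq:oneloop}, while the constancy inside the light cone survives in neither. However, the whole effect disappears for $\alpha = 0$. The uncertainty relation inferred from~\eqref{eq:fmp} in~\cite{fmp2} is therefore not a restriction on measurements.

The commutator~\eqref{eq:invariant} does give such a restriction. Let $f_1, \dots, f_4$ be real test functions of unit integral, such that each point in the support of $f_{i+1}$ lies in the timelike future of each point in the support of $f_i$. For real covectors $A$ and $B$, consider the coordinate differences
\begin{equation}
P \equiv A \cdot \left[ Z(f_3) - Z(f_1) \right] \,, \qquad Q \equiv B \cdot \left[ Z(f_4) - Z(f_2) \right] \,.
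\end{equation}
Of the four terms in their commutator, three equal $2 \mathi \lp^2 M_{AB}$ and one has the opposite sign. At leading order we thus have
\begin{equation}
\label{eq:gup}
[ P, Q ] = 4 \mathi \lp^2 M_{AB} \,, \qquad \Delta_P \Delta_Q \geq 2 \lp^2 \, \abs{M_{AB}} \,,
\end{equation}
where $\Delta$ denotes the standard deviation. The same count shows that the differences commute if the two intervals are disjoint or nested instead of interlaced. The bound holds in every state, and depends neither on the smearing nor on the distances between the events. For $M_{AB} \neq 0$ it is sharp: $P$ and $Q$ are then a canonical pair obeying the Weyl relations, and by the Stone--von Neumann theorem the Fock space contains their minimum-uncertainty states.

For example, an observer travelling with the first family can note the times shown by the passing clocks of the second at four instants. The two interlaced durations correspond to $A = B = -v$, and satisfy
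\begin{equation}
\Delta_P \Delta_Q \geq 4 \lp^2 \left( 1 + \tfrac{1}{3} \sinh^2\chi - \chi \coth\chi \right) \,.
\end{equation}
The right-hand side behaves like $\frac{8}{15} \chi^4 \lp^2$ for slow motion, and like $\frac{4}{3} \gamma^2 \lp^2$ for a large Lorentz factor $\gamma$. In contrast to the DFR spacetime, the non-commutativity belongs to the relation between two reference frames, and it disappears when they coincide. This agrees with the picture proposed in~\cite{rovellispeziale,assanioussi}, and the step in~\eqref{eq:invariant} is the counterpart of the one found for a single distance in~\cite{jaekelreynaud}. The non-vanishing commutator at spacelike separations does not allow superluminal signalling. The observable $Z(x)$ depends on the metric along two worldlines that end at $x$, and the worldlines ending at $x$ and at $x'$ are always in causal contact. The same mechanism operates for gravitationally dressed fields~\cite{donnellygiddings}.

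Our results have the limitations of an effective field theory. The identity~\eqref{eq:allloop} is one of regularised perturbation theory, and~\eqref{eq:oneloop} requires $\tau \gg \lp$. The explicit higher-order terms refer to the gauges~\eqref{eq:action}, and other non-linear completions of the de Donder term will in general change them. The invariant commutator~\eqref{eq:invariant} has no such ambiguity, but we have computed it only at leading order around flat space. It is also only the gravitational contribution, since we neglected the backreaction of the clocks and their own quantum spreading~\cite{saleckerwigner}. The next steps are to include these effects, and to extend~\eqref{eq:invariant} to cosmological backgrounds, where the comoving observers already provide one of the two families.

\end{document}
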